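\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\im}{im}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}

\title[Discrete Hamiltonians for Schlesinger Transformations]{Discrete Hamiltonians for Arbitrary Schlesinger Transformations and their Reduction to Accessory Parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dzhamay, Sakai and Takenawa found a discrete Hamiltonian for the rank-one elementary Schlesinger transformations of a Fuchsian system, and posed the problem of reducing it to the space of accessory parameters. We give an explicit Hamiltonian, with auxiliary variables, for every Schlesinger transformation, with no condition on the shifts or on the residues. For elementary transformations of any rank we give a closed form without auxiliary variables. We then carry out the reduction for all spectral types and all shifts of non-resonant indices. Finally, we prove that auxiliary variables cannot in general be eliminated rationally after reduction: no difference Painlev\'e equation with symmetry $E_6^{(1)}$, $E_7^{(1)}$ or $E_8^{(1)}$ has a generating function with single-valued gradient in any birational Darboux coordinates. For discrete Lagrangians we find the exact minimal number of branches.
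\end{abstract}

\maketitle

\section{Introduction}

A Fuchsian system can be deformed in two ways without changing its monodromy. Moving the poles leads to the Schlesinger equations. Shifting the characteristic indices by integers leads to the Schlesinger transformations \cite{JM81}. In the first case the Hamiltonian theory is classical. The equations are Hamiltonian on the space of decompositions $A_i=B_iC_i$ of the residues \cite{JMMS80}, and the Hamiltonians descend to the space of accessory parameters, where they give the sixth Painlev\'e equation and its higher analogues.

The discrete theory was started by A.~Dzhamay, H.~Sakai and T.~Takenawa. In \cite[Theorem 4.2]{DST13} they found a generating function, or \emph{discrete Hamiltonian}, for the transformation that lowers one simple index by one and raises a simple index at another pole by one. Their theorem assumes that the residues are diagonalizable with distinct non-zero eigenvalues, and it holds on a locus cut out by orthogonality conditions. They left the reduction to accessory parameters as an open problem \cite[Section 2.4]{DST13}. The evolution equations were extended to transformations of rank two in \cite{DT14}. Working directly in dimension two, T.~Mase, A.~Nakamura and H.~Sakai \cite{MNS20} found discrete Hamiltonians for standard equations of most types in Sakai's classification \cite{Sak01}. For the three purely discrete additive types they gave canonical coordinates, but observed that the generating function is not single-valued in them. By the work of P.~Boalch \cite{Boa09}, these three types come from Schlesinger transformations:
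\begin{center}
\begin{tabular}{rccc}
Surface: & $A_2^{(1)*}$ & $A_1^{(1)*}$ & $A_0^{(1)**}$\\
Symmetry: & $E_6^{(1)}$ & $E_7^{(1)}$ & $E_8^{(1)}$\\
Spectral type: & $111,111,111$ & $22,1111,1111$ & $33,222,111111$\\
Matrix size $m$: & $3$ & $4$ & $6$
\end{tabular}
\end{center}
We extend this theory in three steps.

First, we remove the hypotheses from the Hamiltonian theorem. Theorem~\ref{thm:general} gives one formula, a sum of traces minus the logarithm of a determinant, that generates every Schlesinger transformation. The shifts are arbitrary, and the residues may be resonant or non-diagonalizable. The formula contains finitely many auxiliary variables, in which it is required to be stationary. For elementary transformations of any rank, Theorem~\ref{thm:elementary} gives a Hamiltonian that needs neither auxiliary variables nor an orthogonality locus.

Next, we solve the reduction problem. Theorem~\ref{thm:reduction} gives the reduced Hamiltonian in Darboux coordinates on the space of accessory parameters, for every spectral type and every shift of non-resonant indices. Its auxiliary variables can be eliminated locally.

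Finally, we ask whether they can be eliminated rationally, so that the reduced Hamiltonian has a rational gradient, as it does in the continuous case. Theorem~\ref{thm:branches} shows that this fails for every equation of the three types above and every choice of birational Darboux coordinates. The gradient of a Hamiltonian has at least $3$, $7$ and $25$ branches respectively. Logarithmic coordinates of the kind used in \cite{MNS20} cannot make it single-valued either. For a Lagrangian the least possible number of branches is exactly $m^2|v|^2/2$, where $v$ is the translation vector. We compute the reduction for the type $111,111,111$ and show that it attains this minimum.

Several of our tools are known. The determinant is that of the characteristic matrix of Jimbo and Miwa \cite{JM81}, and its variation was computed by M.~Bertola and M.~Cafasso \cite{BC15}. Its appearance is suggested by the theorem of Bertola and D.~Korotkin \cite{BK21} that, for simple non-resonant indices, the tau function generates the monodromy map. That modifications of bundles are symplectic is a familiar principle, see \cite{LOZ03}, and generating functions of isospectral $2\times2$ analogues appear in \cite{HKR01}. For Darboux coordinates on spaces of Fuchsian systems see \cite{Bab08}, and for the use of the Hodge index theorem to control degrees see \cite{DF01}.

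Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:schlesinger} derives the basic variational identity. The three steps are taken in Sections~\ref{sec:hamiltonian}--\ref{sec:painleve}, and Section~\ref{sec:conclusions} records what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Fuchsian Systems and the Decomposition Space}
We consider systems of size $m\times m$,
\[
Y'=A(z)Y,\qquad A(z)=\sum_{i=1}^n\frac{A_i}{z-z_i}.
\]
Near $z_i$ we use the coordinate $t=z-z_i$, and $\res_i$ denotes the residue there. Fix integers $r_i\le m$. The \emph{decomposition space} consists of collections of matrices $B_i$ of size $m\times r_i$ and $C_i$ of size $r_i\times m$. It carries the symplectic form $\sum\tr(dC_i\wedge dB_i)$, and a point of it defines the system with residues $A_i=B_iC_i$.

\subsection{Multipliers and Shifts}\label{sub:shifts}
A \emph{multiplier} is a rational matrix $R(z)$ that is holomorphic and invertible away from the $z_i$, with $R(\infty)=I$. It is a \emph{Schlesinger transformation} from $A$ to $\bar A$ if both systems are Fuchsian and
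\begin{equation}\label{eq:lax}
\bar AR=RA+R'.
\end{equation}
Then $\sum\bar A_i=\sum A_i$. To shift indices at infinity, one first makes that point finite by a M\"obius transformation.

\begin{lemma}\label{lem:local}
Let $\Lambda=L/t+O(1)$ and $\bar\Lambda=\bar L/t+O(1)$ satisfy $\bar\Lambda S=S\Lambda+S'$, where $S\in GL_m(\CC((t)))$.
\begin{enumerate}[(a)]
\item If no eigenvalue of $\bar L$ differs from an eigenvalue of $L$ by a non-zero integer, then $S\in GL_m(\CC[[t]])$.
\item If $S=t^N$ with $N=\diag(n_a)$, then $\bar L_{ab}=0$ for $n_a>n_b$, and $\bar L_{ab}=(L+N)_{ab}$ for $n_a=n_b$.
\end{enumerate}
\end{lemma}

\begin{proof}
The leading term $S_0t^k$ of $S$ satisfies $\bar LS_0-S_0L=kS_0$, so $k=0$ in case (a). The same holds for $S^{-1}$. Part (b) follows from $\bar\Lambda_{ab}=t^{n_a-n_b}\Lambda_{ab}+N_{ab}/t$.
\end{proof}

Call $A$ \emph{non-resonant} if no two eigenvalues of any $A_i$ differ by a non-zero integer. Suppose that this holds and that $A_i=G_i\Theta_iG_i^{-1}$ with $\Theta_i$ diagonal. A \emph{shift} is a collection of diagonal integer matrices $N_i$, with $\sum\tr N_i=0$, that assigns equal integers to equal eigenvalues of $A_i$. A Schlesinger transformation \emph{has shift $N$} if each $\bar A_i$ has the eigenvalues of $\Theta_i+N_i$. By Lemma~\ref{lem:local}(a) and Liouville's theorem there is at most one such transformation.

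By non-resonance, there is a unique formal series $U_i(t)$ with
\begin{equation}\label{eq:formal}
U_i(0)=G_i,\qquad U_i^{-1}AU_i-U_i^{-1}U_i'=\Theta_i/t .
\end{equation}
If the transformation with shift $N$ exists, then $V_i=RU_it^{-N_i}$ takes $(\Theta_i+N_i)/t$ to $\bar A$. Lemma~\ref{lem:local}(a) gives
\begin{equation}\label{eq:formalbar}
V_i\in GL_m(\CC[[t]]),\qquad V_i(0)^{-1}\bar A_iV_i(0)=\Theta_i+N_i .
\end{equation}

\subsection{Discrete Hamiltonians}
The \emph{discrete Hamilton equations} of a function $\cH(q,\bar p;\xi)$ with auxiliary variables $\xi$ are
\begin{equation}\label{eq:hamilton}
p=\frac{\partial\cH}{\partial q},\qquad \bar q=\frac{\partial\cH}{\partial\bar p},\qquad \frac{\partial\cH}{\partial\xi}=0 .
\end{equation}
Without $\xi$ these are the right Hamilton equations of \cite{DST13}. A \emph{discrete Lagrangian} is a function $\mathcal L(q,\bar q)$ with $d\mathcal L=\bar p\,d\bar q-p\,dq$. On the decomposition space $q=B$ and $p=C$, and gradients are taken with respect to the trace pairing.

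\section{Schlesinger Transformations}\label{sec:schlesinger}

We now treat the series $U_i$ as independent variables, unrelated to any system. Fix diagonal integer matrices $N_i=\diag(n_{ia})$ with $\sum\tr N_i=0$, and let $U_i\in GL_m(\CC[[t]])$ be arbitrary.

Put $\cK=\bigoplus_i\CC((t))^m$ and $\cK_+=\bigoplus_i\CC[[t]]^m$. Let $\cK_-\subset\cK$ consist of the expansions of rational vector functions that vanish at infinity and have poles only at the $z_i$. Then $\cK=\cK_+\oplus\cK_-$, with projections $\Pi_\pm$, and $U=(U_i)$ acts on $\cK$ by multiplication. Define
\[
E_+=\bigoplus_i\operatorname{span}\{t^{-k}e_a:1\le k\le n_{ia}\},\qquad
E_-=\bigoplus_i\operatorname{span}\{t^{k}e_a:0\le k<-n_{ia}\},
\]
and let $\pr:\cK\to E_-$ discard all other monomials. The spaces $E_\pm$ have the same dimension, and we put
\[
\Gamma=\pr U^{-1}\Pi_-U:E_+\to E_-,\qquad \tau(U)=\det\Gamma .
\]
This is a rational function of finitely many coefficients of the $U_i$.

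The next lemma is known \cite[Theorems 2.1, 2.2 and Appendix B]{BC15}. We include a short proof, which uses a trace argument of the kind introduced by Widom \cite{Wid74}.

\begin{lemma}\label{lem:tau}
A multiplier $R$ such that all $V_i=RU_it^{-N_i}$ lie in $GL_m(\CC[[t]])$ exists if and only if $\tau(U)\ne0$. It is then unique, and
\begin{gather}
R^{-1}e=e-\Pi_-U\Gamma^{-1}\pr U^{-1}e\qquad(e\in\CC^m),\label{eq:R}\\
d\log\tau=\sum_i\res_i\tr\big(R^{-1}R'\,dU_i\,U_i^{-1}\big).\label{eq:dtau}
\end{gather}
\end{lemma}

\begin{proof}
We use two observations. For $x\in E_+$ we have $U^{-1}\Pi_-Ux\in x+\cK_+$. An element of $E_++\cK_+$ lies in $t^{-N}\cK_+$ if and only if $\pr$ annihilates it.

Suppose that $R$ exists and $\Gamma x=0$. Then $R\,\Pi_-Ux$ has no poles and vanishes at infinity, so it is zero and $x=0$. Conversely, let $\tau\neq0$ and let $S$ be the matrix defined by the right side of \eqref{eq:R}. Then each $t^{N_i}U_i^{-1}S$ is holomorphic. Hence $\det S\cdot\prod(z-z_i)^{\tr N_i}$ has no poles, and it equals its value $1$ at infinity. So $R=S^{-1}$ has the required properties. Uniqueness follows from Liouville's theorem.

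Put $\eta=dU\,U^{-1}$. Since $\eta$ preserves $\cK_+$, we have $[\Pi_-,\eta]=-\Pi_+\eta\Pi_-$. Therefore
\[
d\log\tau=\operatorname{Tr}(\Gamma^{-1}d\Gamma)=-\operatorname{Tr}(F\eta),\qquad F=\Pi_-U\Gamma^{-1}\pr U^{-1}\Pi_+ ,
\]
where $F$ has finite rank. For $y\in\cK_+$ the two observations give $y-Fy\in Ut^{-N}\cK_+=R^{-1}\cK_+$. Thus $F+\Pi_-$ is the projection onto $\cK_-$ along $R^{-1}\cK_+$. As $R\cK_-=\cK_-$, this means $F=R^{-1}\Pi_-R-\Pi_-$, that is,
\[
(Fy)(z)=\sum_i\res_{w=z_i}\frac{R(z)^{-1}R(w)-I}{z-w}\,y(w)\,dw .
\]
The kernel is a finite sum of products of a function of $z$ and a function of $w$, and its value on the diagonal is $-R^{-1}R'$. Taking the trace gives \eqref{eq:dtau}.
\end{proof}

Thus $R$ and $V_i$ are explicit functions of $U$. Put $s_i=\max_an_{ia}-\min_an_{ia}$. Truncating $U_i$ at degree $s_i$ multiplies it on the right by some $h=I+O(t^{s_i+1})$. Since $t^{N_i}ht^{-N_i}=I+O(t)$, \emph{truncation changes neither $R$ nor $V_i(0)$}.

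\begin{lemma}\label{lem:key}
Let $\tau(U)\neq0$, let $\bar A$ be any Fuchsian system with poles $z_i$, and put $A^\sharp=R^{-1}\bar AR-R^{-1}R'$. Then $A^\sharp$ vanishes at infinity and has a pole of order at most $s_i+1$ at $z_i$. Moreover,
\begin{equation}\label{eq:key}
\sum_i\tr\big(\bar A_i\,dV_i(0)\,V_i(0)^{-1}\big)-d\log\tau=\sum_i\res_i\tr\big(U_i^{-1}A^\sharp\,dU_i\big).
\end{equation}
\end{lemma}

\begin{proof}
The first assertions follow from $R(\infty)=I$ and $R=V_it^{N_i}U_i^{-1}$. The latter also gives
\[
dV_i\,V_i^{-1}=dR\,R^{-1}+R\,dU_i\,U_i^{-1}R^{-1}.
\]
Multiply by $\bar A$, take the trace, and sum the residues. The rational function $\tr(\bar A\,dR\,R^{-1})$ is $O(z^{-2})$ at infinity, so it contributes zero. Subtracting \eqref{eq:dtau} gives \eqref{eq:key}.
\end{proof}

\section{Hamiltonian Formulation}\label{sec:hamiltonian}

\subsection{Arbitrary Transformations}
Let $U_i(t)$ be a matrix polynomial of degree at most $s_i$, and let $B_i=U_i(0)\iota_i$, where $\iota_i$ consists of the first $r_i$ columns of $I$. The auxiliary variables $\xi$ are the remaining columns of $U_i(0)$ and the higher coefficients of $U_i$. On the open set where $\tau$ and all $\det U_i(0)$ are non-zero, put
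\begin{equation}\label{eq:H}
\cH_N(B,\bar C;\xi)=\sum_i\tr\big(\bar C_iV_i(0)\iota_i\big)-\log\tau(U).
\end{equation}

\begin{theorem}\label{thm:general}\leavevmode
\begin{enumerate}[(i)]
\item Put $C_i=\partial\cH_N/\partial B_i$ and $\bar B_i=\partial\cH_N/\partial\bar C_i$. Then $\partial\cH_N/\partial\xi=0$ if and only if the multiplier \eqref{eq:R} is a Schlesinger transformation from the system with residues $B_iC_i$ to the system with residues $\bar B_i\bar C_i$.
\item Every Schlesinger transformation between any two Fuchsian systems arises in this way, for some $N$ and with $r_i=m$.
\item Let all $C_iB_i$ be diagonal and invertible, let $A$ be non-resonant, and put $\Theta_i=\diag(C_iB_i,0)$. Let $N$ be a shift that vanishes in the last $m-r_i$ places. Then the Hamilton equations have a solution with the given $(B,C)$ if and only if the transformation of $A$ with shift $N$ exists. Every solution gives this transformation.
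\end{enumerate}
\end{theorem}

\begin{proof}
We have $\bar B_i=V_i(0)\iota_i$. With $\bar A_i=\bar B_i\bar C_i$, Lemma~\ref{lem:key} reads
\begin{equation}\label{eq:dH}
d\cH_N=\sum_i\tr(d\bar C_i\,\bar B_i)+\sum_i\res_i\tr\big(U_i^{-1}A^\sharp\,dU_i\big).
\end{equation}
So the gradient with respect to the coefficient of $t^k$ in $U_i$ is the coefficient of $t^{-k-1}$ in $U_i^{-1}A^\sharp$. For $0\le k\le s_i$ these are all the polar coefficients. Hence $\partial\cH_N/\partial\xi=0$ is equivalent to $U_i^{-1}A^\sharp=\iota_iC_i/t+O(1)$ for all $i$. This says that $A^\sharp=\sum B_iC_i/(z-z_i)$, and (i) follows.

For (ii), write $R=V_it^{N_i}U_i^{-1}$ in Smith normal form at each $z_i$. The divisor of $\det R$ has degree zero, so $\sum\tr N_i=0$. Truncate $U_i$ and take $\bar C_i=V_i(0)^{-1}\bar A_i$. Then $A^\sharp=A$, and the point is stationary by \eqref{eq:dH}.

For (iii), suppose first that the transformation exists. Complete $B_i$ to a matrix $G_i$ by a basis of $\ker C_i$, and take the truncation of the series \eqref{eq:formal}. Let $\bar C_i$ be the first $r_i$ rows of $(\Theta_i+N_i)V_i(0)^{-1}$; the other rows vanish. By \eqref{eq:formalbar} we have $\bar B_i\bar C_i=\bar A_i$. So $A^\sharp=A$, and \eqref{eq:dH} shows that this is a solution.

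Conversely, for any solution the matrix $U_i(0)^{-1}A_iU_i(0)=\iota_iC_iU_i(0)$ is upper triangular with diagonal $\Theta_i$. Apply Lemma~\ref{lem:local}(b) to $U_i^{-1}AU_i-U_i^{-1}U_i'$ and $V_i^{-1}\bar AV_i-V_i^{-1}V_i'$. It shows that $\bar A_i$ has the eigenvalues of $\Theta_i+N_i$.
\end{proof}

\subsection{Elementary Transformations of Any Rank}
Fix $\alpha\neq\beta$ and $k\le\min(r_\alpha,r_\beta)$. For $i=\alpha,\beta$, split $B_i$ into its first $k$ columns $b_i$ and the rest $B_i^\circ$. Split $C_i$ into its first $k$ rows $c_i$ and the rest $C_i^\circ$, and do the same for the barred variables. On the dense open set where the three inverses exist, put
\begin{gather*}
P=b_\beta(\bar c_\beta b_\beta)^{-1}\bar c_\beta,\qquad Q=I-P,\qquad R(z)=Q+\rho(z)P,\qquad\rho(z)=\frac{z-z_\beta}{z-z_\alpha},\\
Q_1=I-b_\beta(\bar c_\alpha b_\beta)^{-1}\bar c_\alpha,\qquad Q_2=I-b_\alpha(\bar c_\beta b_\alpha)^{-1}\bar c_\beta .
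\end{gather*}

\begin{theorem}\label{thm:elementary}
Let
\begin{equation}\label{eq:Hplus}
\begin{split}
\cH^+(B,\bar C)={}&\sum_{i\neq\alpha,\beta}\tr\big(\bar C_iR(z_i)B_i\big)+\tr\big(\bar C^\circ_\beta QB^\circ_\beta\big)+\tr\big(\bar C^\circ_\alpha Q_1Q_2B^\circ_\alpha\big)\\
&+\tr(\bar c_\beta b_\beta)+\tr(\bar c_\alpha Pb_\alpha)+\log\frac{\det(\bar c_\beta b_\beta)}{\det(\bar c_\alpha b_\beta)} .
\end{split}
\end{equation}
\begin{enumerate}[(i)]
\item At every point of its domain, $C=\partial\cH^+/\partial B$ and $\bar B=\partial\cH^+/\partial\bar C$ define systems that satisfy \eqref{eq:lax}. For $i\neq\alpha,\beta$ we have $\bar C_i\bar B_i=C_iB_i$. For $i=\alpha,\beta$ we have $C_i^\circ b_i=0$, $\bar c_i\bar B_i^\circ=0$ and $\bar C_i^\circ\bar B_i^\circ=C_i^\circ B_i^\circ$, while
\begin{equation}\label{eq:blocks}
\bar c_\alpha\bar b_\alpha=c_\alpha b_\alpha-I,\qquad \bar c_\beta\bar b_\beta=c_\beta b_\beta+I .
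\end{equation}
\item Conversely, let $(B,C)$ satisfy $C_\beta^\circ b_\beta=0$, $C_\alpha^\circ b_\alpha=0$ and $c_\alpha B_\alpha^\circ=0$. Let $c_\alpha b_\alpha$, $c_\beta b_\beta$ and $c_\alpha b_\beta$ be invertible, and suppose that neither $c_\alpha b_\alpha$ nor $c_\alpha b_\alpha-I$ shares an eigenvalue with $A_\alpha|_{\ker c_\alpha}$. Then $C=\partial\cH^+/\partial B$ can be solved for $\bar C$, and every solution has $P=b_\beta(c_\alpha b_\beta)^{-1}c_\alpha$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The variables that enter \eqref{eq:Hplus} linearly give $C_i=\bar C_iR(z_i)$ and $\bar B_i=R(z_i)B_i$ for $i\ne\alpha,\beta$, and
\begin{equation}\label{eq:linear}
C^\circ_\beta=\bar C^\circ_\beta Q,\qquad \bar B^\circ_\beta=QB^\circ_\beta,\qquad C^\circ_\alpha=\bar C^\circ_\alpha Q_1Q_2,\qquad \bar B^\circ_\alpha=Q_1Q_2B^\circ_\alpha .
\end{equation}
These imply the stated block relations other than \eqref{eq:blocks}. Since $R(z_\beta)=Q$, $Qb_\beta=0$ and $\bar c_\beta Q=0$, they also imply
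\begin{equation}\label{eq:c1}
\bar A_iR(z_i)=R(z_i)A_i\qquad(i\ne\alpha).
\end{equation}
The matrices $P$, $Q_1$, $Q_2$ do not change when any one of $b_\alpha$, $b_\beta$, $\bar c_\alpha$, $\bar c_\beta$ is multiplied by an element of $GL_k$. Differentiating $\cH^+$ along these four actions gives
\[
c_\alpha b_\alpha=\bar c_\alpha Pb_\alpha,\qquad c_\beta b_\beta=\bar c_\beta b_\beta,\qquad \bar c_\alpha\bar b_\alpha=\bar c_\alpha Pb_\alpha-I,\qquad \bar c_\beta\bar b_\beta=\bar c_\beta b_\beta+I,
\]
which proves \eqref{eq:blocks}.

The substitution $B_\alpha\mapsto(I+\eta\bar c_\beta)B_\alpha$ fixes $Q_2B_\alpha^\circ$, so it affects only the term $\tr(\bar c_\alpha Pb_\alpha)$. The substitution $\bar C_\alpha\mapsto\bar C_\alpha(I+b_\beta\eta)$ fixes $\bar C_\alpha^\circ Q_1$, so it affects only that term and the logarithm. Differentiating at $\eta=0$, we obtain
\[
\bar c_\beta A_\alpha=\bar c_\beta b_\alpha\bar c_\alpha P,\qquad \bar A_\alpha b_\beta=Pb_\alpha\bar c_\alpha b_\beta-b_\beta ,
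\]
and hence
\begin{equation}\label{eq:c2}
\bar A_\alpha P=PA_\alpha-P .
\end{equation}
Finally, invariance under $(B_i,\bar C_i)\mapsto(gB_i,\bar C_ig^{-1})$ gives $\sum\bar A_i=\sum A_i$. So $\bar AR-RA-R'$ is $O(z^{-2})$ at infinity. By \eqref{eq:c1} and \eqref{eq:c2} its only possible singularity is a simple pole at $z_\alpha$. It therefore vanishes.

(ii) Take $P=b_\beta(c_\alpha b_\beta)^{-1}c_\alpha$. The hypotheses give $PA_\alpha Q=QA_\beta P=0$, so
\[
\hat A:=RAR^{-1}+R'R^{-1}=QAQ+PAP+\rho\,PAQ+\rho^{-1}QAP+(\rho'/\rho)P
\]
is Fuchsian. Its residue $\hat A_\alpha$ preserves $\im P$. It has there the eigenvalues of $c_\alpha b_\alpha-I$, and on the quotient those of $A_\alpha|_{\ker c_\alpha}$. Hence $\im P$ has an $\hat A_\alpha$-invariant complement $Z$. Define $\bar c_\alpha$ by $\bar c_\alpha P=c_\alpha$ and $\bar c_\alpha Z=0$, and put
\[
\bar c_\beta=c_\beta P,\qquad \bar C^\circ_\beta=C^\circ_\beta,\qquad \bar C^\circ_\alpha=C^\circ_\alpha Q,\qquad \bar C_i=C_iR(z_i)^{-1}\quad(i\neq\alpha,\beta).
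\]
This point lies in the domain of $\cH^+$ and gives the same $P$. By \eqref{eq:linear} and $QQ_1Q_2=Q_2$, the gradient reproduces $C_\alpha^\circ$, $C_\beta^\circ$ and the $C_i$ with $i\ne\alpha,\beta$. Since $\bar c_\beta B_\alpha^\circ=0$, we also have $\partial\cH^+/\partial b_\alpha=\bar c_\alpha P=c_\alpha$.

Write $\partial\cH^+/\partial b_\beta=c_\beta+\epsilon$. By the proof of (i), $(c_\beta+\epsilon)b_\beta=\bar c_\beta b_\beta=c_\beta b_\beta$, so $\epsilon P=0$. Then (i) gives $\bar A=\hat A+b_\beta\epsilon/(z-z_\alpha)$. Now $\bar A_\alpha$ preserves $Z=\ker\bar c_\alpha$, because $\bar c_\alpha\bar B_\alpha^\circ=0$, and so does $\hat A_\alpha$. Thus $b_\beta\epsilon Z\subset Z\cap\im P=0$, and $\epsilon=0$.

For any solution, $\ker P$ is a complement of $\im b_\alpha$, and it is $A_\alpha$-invariant by \eqref{eq:c2}. By the hypothesis on eigenvalues, the only such complement is $\ker c_\alpha$.
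\end{proof}

\begin{remark}
The characteristic indices do not occur in \eqref{eq:Hplus}, so one function serves all spectral types. For $k=1$, replace each trace $\tr D$ by $\sum_j\theta^j\log D_{jj}$, with the corresponding indices $\theta^j$. This gives the Hamiltonian of \cite{DST13}, up to terms that vanish to second order on its orthogonality locus. The case $k=2$ covers the transformations of \cite{DT14}, and $k=3$ occurs for the type $33,222,111111$.
\end{remark}

\section{Reduction to Accessory Parameters}\label{sec:reduction}

In this section all singular points are finite, so $\sum A_i=0$. Fix any spectral type, that is, partitions $m=\sum_jm_i^j$. Let $\Theta_i=\diag(\theta_i^jI_{m_i^j})$, where $\theta_i^j-\theta_i^k\notin\mathbb Z$ for $j\neq k$ and $\sum\tr\Theta_i=0$. Let $N$ be any shift, and put $\bar\Theta=\Theta+N$.

\subsection{Darboux Coordinates}
Let $\mathsf P_i$ be the group of block upper triangular matrices and $\mathfrak n_i$ the space of strictly block upper triangular matrices. Put $\mathcal F=\prod GL_m/\mathsf P_i$. Let $\mathcal M$ be the set of irreducible tuples with $A_i$ conjugate to $\Theta_i$ and $\sum A_i=0$. The \emph{space of accessory parameters} is the symplectic quotient $\mathcal A_\Theta=\mathcal M/PGL_m$. The action is free, so $\mathcal M$ is smooth and $\dim\mathcal A_\Theta=2d$, where $d=\dim\mathcal F-m^2+1$.

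Call invertible matrices $G=(G_i)$ \emph{adapted} to $A$ if $G_i^{-1}A_iG_i\in\Theta_i+\mathfrak n_i$. They are unique up to right multiplication by $\mathsf P_i$, so they define a map $\mathcal M\to\mathcal F$. The form $\vartheta=\sum\tr(A_i\,dG_i\,G_i^{-1})$ equals $\sum\tr(C_i\,dB_i)$ for $B_i=G_i$, and $d\vartheta$ is the pullback of the symplectic form of $\mathcal A_\Theta$.

Given a family $G(q)$, we say that a system \emph{has coordinates} $(q,p)$ if, after a conjugation, $G(q)$ is adapted to it and
\begin{equation}\label{eq:momenta}
p_k=\sum_i\tr\Big(A_i\frac{\partial G_i}{\partial q_k}G_i^{-1}\Big).
\end{equation}

\begin{lemma}\label{lem:darboux}
Near a generic point of $\mathcal A_\Theta$ there is a holomorphic family $G(q)$, with $q$ in an open subset of $\CC^d$, for which $(q,p)$ are Darboux coordinates.
\end{lemma}

\begin{proof}
Near a generic point, $\mathcal M\to\mathcal F$ is a submersion onto a smooth invariant subvariety $\mathcal S$ whose orbits have constant dimension $o$. A fiber is open in an affine space with direction $\{(Z_i):Z_i\in G_i\mathfrak n_iG_i^{-1},\ \sum Z_i=0\}$. This is the conormal space of the orbit, of dimension $\dim\mathcal F-o$. Hence $\dim\mathcal S=d+o$.

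Let $G(q)$ parametrize a transversal to the orbits in $\mathcal S$. Its preimage $\mathcal M'\subset\mathcal M$ maps submersively to $\mathcal A_\Theta$, and $\vartheta=p\,dq$ on $\mathcal M'$. So the symplectic form pulls back to $dp\wedge dq$. This form has rank $2d$, so the $dq_k$ and $dp_k$ are independent and vanish on its kernel. Thus $(q,p)$ descend to local coordinates.
\end{proof}

\subsection{The Reduced Hamiltonian}
Choose such families $G(q)$ for $\Theta$ and $\bar G(\bar q)$ for $\bar\Theta$. For $h\in\mathsf P_i$ with diagonal blocks $h^{jj}$, put $\bar\chi_i(h)=\sum_j\bar\theta_i^j\log\det h^{jj}$. In Lemma~\ref{lem:tau} take
\[
U_i=G_i(q)X_i(t),\qquad \deg X_i\le s_i,\qquad X_i(0)\in I+\mathfrak n_i .
\]
For $g\in GL_m$, $h_i\in\mathsf P_i$ and square matrices $\bar C_i$, define
\begin{align}
W&=\bar p\cdot\bar q+\sum_i\bar\chi_i(h_i)-\log\tau(U),\label{eq:W}\\
\mathcal W&=W+\sum_i\tr\Big(\bar C_i\big(V_i(0)-g\,\bar G_i(\bar q)h_i\big)\Big).\notag
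\end{align}

\begin{theorem}\label{thm:reduction}\leavevmode
\begin{enumerate}[(i)]
\item Regard $\mathcal W$ as a function of $(q,\bar p)$ with auxiliary variables $X,\bar C,g,h,\bar q$. Its Hamilton equations relate $(q,p)$ to $(\bar q,\bar p)$ if and only if the Schlesinger transformation with shift $N$ takes a system with coordinates $(q,p)$ to one with coordinates $(\bar q,\bar p)$.
\item Suppose that $([g],\bar q)\mapsto(g\bar G_i(\bar q)\mathsf P_i)$, with $[g]\in PGL_m$, is an open embedding into $\mathcal F$. Then the normalization
\begin{equation}\label{eq:normal}
V_i(0)=g\,\bar G_i(\bar q)h_i
\end{equation}
makes $W$ a function of $(q,\bar p;X)$, and (i) holds for this function with $X$ as the only auxiliary variables.
\item The transformation is canonical. Wherever $(q,\bar p)$ are local coordinates, the value of $W$ on its graph is a discrete Hamiltonian without auxiliary variables. This condition holds at a given point after the change $p\mapsto p+\kappa q$, $\bar p\mapsto\bar p+\kappa\bar q$, with a generic symmetric matrix $\kappa$.
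\end{enumerate}
\end{theorem}

\begin{proof}
(i) The terms of $\mathcal W$ that contain $U$ form the function $\cH_N$ with $r_i=m$, so \eqref{eq:dH} applies, with $\bar A_i=V_i(0)\bar C_i$.

Stationarity in $\bar C$ is \eqref{eq:normal}. Given this, stationarity in $h_i$ says that $\bar C_iV_i(0)-\bar\Theta_i$ is orthogonal to the Lie algebra of $\mathsf P_i$. Equivalently,
\begin{equation}\label{eq:adapted}
V_i(0)^{-1}\bar A_iV_i(0)\in\bar\Theta_i+\mathfrak n_i .
\end{equation}
Stationarity in $g$ is $\sum\bar A_i=0$, and stationarity in $\bar q$ is \eqref{eq:momenta} for $g^{-1}\bar Ag$. Together they say that $\bar A$ has coordinates $(\bar q,\bar p)$.

Stationarity in the higher coefficients of $X_i$ says that $A=A^\sharp$ is Fuchsian. Stationarity in $X_i(0)$ then says that $G_i^{-1}A_iG_i$ is block upper triangular. Its diagonal blocks are those of $\Theta_i$, by \eqref{eq:adapted} and Lemma~\ref{lem:local}(b). Finally, $p=\partial\mathcal W/\partial q$ is \eqref{eq:momenta}. So $A$ has coordinates $(q,p)$, and $R$ has shift $N$.

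Conversely, let $A$ and $\bar A$ be given, with $G(q)$ adapted to $A$ and $g\bar G(\bar q)$ adapted to $\bar A$. There is a unique $X_i(0)\in I+\mathfrak n_i$ such that $G_i(q)X_i(0)$ conjugates $A_i$ to $\Theta_i$. Let $U_i$ be the truncated series \eqref{eq:formal} with this constant term. By \eqref{eq:formalbar}, $V(0)$ is adapted to $\bar A$, so \eqref{eq:normal} holds for some $h_i\in\mathsf P_i$. With $\bar C_i=V_i(0)^{-1}\bar A_i$, all the conditions above are satisfied.

(ii) The $\bar C_i$ are Lagrange multipliers for \eqref{eq:normal}. By hypothesis, the right side of \eqref{eq:normal} is a submersion in $(g,\bar q,h)$, and it determines these variables up to $(g,h_i)\mapsto(\lambda g,\lambda^{-1}h_i)$. This scaling fixes $W$, since $\sum\tr\bar\Theta_i=0$. So the stationary points of $\mathcal W$ correspond to those of $W(q,\bar p;X)$, with the same derivatives in $q$ and $\bar p$.

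(iii) The solution constructed in (i) can be chosen locally holomorphic in $(q,p)$. Along it $\mathcal W=W$, so $dW=p\,dq+\bar q\,d\bar p$. This proves the first two assertions. The image of the tangent space $\{dq=0\}$ is Lagrangian. It is therefore transversal to $\{d\bar p+\kappa\,d\bar q=0\}$ for generic symmetric $\kappa$, which is the last assertion.
\end{proof}

\section{Difference Painlev\'e Equations}\label{sec:painleve}

\subsection{The Number of Branches of a Generating Function}
We recall the geometry of the three types in the Introduction from \cite{Sak01}. The surface $\mathcal X=\mathcal X_\theta$ is the blow-up of $\PP^2$ at nine smooth points of a cubic. For $m=3$ the cubic consists of three concurrent lines, with three points on each. For $m=4$ it consists of a conic and a tangent line, with six and three points. For $m=6$ it is cuspidal.

The strict transform $D=\sum D_j$ of the cubic is the only anticanonical divisor. Equivalently, $\mathcal O_D(D)$ is a non-zero element of $\Pic^0D\cong\CC$. Let $\omega$ be the two-form with divisor $-D$ whose residue identifies this element with $1$. Isomorphisms between such surfaces preserve $\omega$.

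The nine points identify the groups $\Pic\mathcal X_\theta$ for different $\theta$. The lattice $\mathsf L=\{D_j\}^\perp$ is the affine root lattice of the symmetry type, with null root $\delta=[D]$. A \emph{difference Painlev\'e equation} is a family of isomorphisms $\varphi:\mathcal X_\theta\to\mathcal X_{\bar\theta}$, over a shift of the parameters, such that
\begin{equation}\label{eq:translation}
\varphi_*\gamma=\gamma+\langle v,\gamma\rangle\delta\qquad(\gamma\in\mathsf L).
\end{equation}
Here $v$ is a non-zero weight of $E_6$, $E_7$ or $E_8$. Roots have square length $2$, so $|v|^2\ge 4/3$, $3/2$, $2$ respectively.

Let $q,p$ be rational functions on the family that are birational coordinates on the generic surface. Call them \emph{separated} if $\varphi$ preserves a non-zero form $\sigma_1(q)\sigma_2(p)\,dp\wedge dq$, where $\sigma_1,\sigma_2$ are rational and may depend rationally on $\theta$. Call them \emph{Darboux} if $\varphi$ preserves $dp\wedge dq$. The coordinates of \cite[Section 5]{MNS20}, with the form $dp\wedge d\log q$, are separated.

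Take $\theta$ generic, and put $\bar q=q\circ\varphi$, $\bar p=p\circ\varphi$. Let $\nu(q,\bar p)$ be the degree of $(q,\bar p):\mathcal X\dashrightarrow\PP^1\times\PP^1$. It is the number of values of $p$ as an algebraic function of $(q,\bar p)$, and so it counts the branches of the gradient of a Hamiltonian. The degree $\nu(q,\bar q)$ has the same meaning for a Lagrangian.

\begin{theorem}\label{thm:branches}
Let $\varphi$ be a difference Painlev\'e equation of type $A_2^{(1)*}$, $A_1^{(1)*}$ or $A_0^{(1)**}$, with $m=3$, $4$ or $6$.
\begin{enumerate}[(i)]
\item The minimum of $\nu(q,\bar q)$ over all Darboux coordinates is $m^2|v|^2/2$.
\item In all Darboux coordinates, $\nu(q,\bar p)\ge(m|v|/\sqrt2-1)^2$. In particular, $\nu(q,\bar p)\ge3$, $7$, $25$ respectively.
\item In all separated coordinates, $\nu(q,\bar p)\ge2$ and $\nu(q,\bar q)\ge2$.
\end{enumerate}
\end{theorem}

\begin{proof}
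\emph{Step 1: an invariant rational two-form is a constant multiple of $\omega$.} Suppose that its ratio to $\omega$ is not constant on $\mathcal X$, and let $\zeta$ be the class of the zero divisor of the ratio. Then $\zeta^2\ge0$ and $\varphi_*\zeta=\zeta$. Pairing $\zeta$ with \eqref{eq:translation} gives $\zeta\cdot\delta=0$. By the Hodge index theorem, $\zeta=k\delta$ with $k>0$. A general level curve of the ratio is then disjoint from $D$, so $\mathcal O_D(kD)$ is trivial. This is impossible, since $\CC$ has no torsion.

\emph{Step 2: two inequalities.} Let $\pi:\mathcal Y\to\mathcal X$ resolve $q,p,\bar q,\bar p$, and let $F_q,F_p,\bar F_q,\bar F_p$ be their fiber classes. We identify $\Pic\mathcal X$ with its pullback. These classes have square zero, and
\[
F_q\cdot F_p=1,\qquad F_q\cdot\bar F_p=\nu(q,\bar p),\qquad F_q\cdot\bar F_q=\nu(q,\bar q).
\]
Put $a=F_q\cdot\delta$ and $b=F_p\cdot\delta$. The fibers are rational and $K_{\mathcal Y}-\pi^*K_{\mathcal X}$ is effective, so adjunction gives $a,b\ge2$. For $\gamma\in\Pic\mathcal X$ we have $\bar F_q\cdot\gamma=F_q\cdot\varphi_*\gamma$, and likewise for $p$. Hence $\bar F_q\cdot\delta=a$ and $\bar F_p\cdot\delta=b$.

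By the Hodge index theorem, $\|u\|^2=-u\cdot u$ is a Euclidean norm on $\delta^\perp/\mathbb R\delta$, where $\delta^\perp\subset\Pic\mathcal Y\otimes\mathbb R$. Let $u$ be $(\bar F_q-F_q)/a$ or $(\bar F_p-F_p)/b$. By \eqref{eq:translation}, $u\cdot\gamma=\langle v,\gamma\rangle$ on $\mathsf L$. So $\|u\|\ge|v|$, with equality if and only if $u\in\mathsf L\otimes\mathbb R$. For the second choice of $u$, apply the triangle inequality through $F_q/a$, using
\[
\|F_q/a-F_p/b\|^2=\frac2{ab},\qquad \|\bar F_p/b-F_q/a\|^2=\frac{2\nu(q,\bar p)}{ab}.
\]
The two choices give
\begin{equation}\label{eq:ineq}
2\nu(q,\bar q)\ge a^2|v|^2,\qquad 2\Big(1+\sqrt{\nu(q,\bar p)}\Big)^2\ge ab\,|v|^2 .
\end{equation}

\emph{Step 3: the singular point of $D$.} Let the coordinates be separated. By Step 1 we may take $\omega=\sigma_1\sigma_2\,dp\wedge dq$. Suppose that $\sigma_2\,dp$ has a pole of order $e\ge2$ at $p_0\in\PP^1$. Let $\Sigma\subset\mathcal Y$ be the strict transform of the line $p=p_0$, and let $\mu$ be its multiplicity in $\pi^*D$. Its multiplicity in $K_{\mathcal Y}-\pi^*K_{\mathcal X}$ is $\mu-e$.

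The log canonical thresholds of an ordinary triple point, a tacnode and a cusp are $2/3$, $3/4$ and $5/6$, see \cite[Section 8]{Kol97}. In each case this is $1-1/m$. By the definition of the threshold,
\[
\mu-e+1\ge(1-1/m)\mu ,
\]
so $\mu\ge m$. Since $F_q$ is nef and $F_q\cdot\Sigma=1$, we get $a\ge\mu\ge m$. Also, $\Sigma$ lies over the singular point of $D$, because $\omega$ has at most simple poles on divisors over any other point. Hence $F_q\cdot\pi^*D_j\ge1$ for all $j$. The same holds with $q$ and $p$ exchanged.

In Darboux coordinates both $dp$ and $dq$ have a double pole, so $a,b\ge m$. Now \eqref{eq:ineq} gives (ii) and the lower bound in (i).

\emph{Step 4: proof of (iii).} The first inequality in \eqref{eq:ineq} and $a\ge2$ give $\nu(q,\bar q)\ge2$. On the last exceptional curve of the minimal log resolution of $D$, the form $\omega$ has a double pole. A form with simple poles along a normal crossing divisor acquires no double pole under blow-ups. So one of $\sigma_1\,dq$, $\sigma_2\,dp$ has a multiple pole, and $ab\ge2m$ by Step 3. Thus $ab|v|^2\ge8$, $12$, $24$ in the three cases.

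If $\nu(q,\bar p)\le1$, then \eqref{eq:ineq} gives $ab|v|^2\le8$. This forces $m=3$, $\{a,b\}=\{2,3\}$, $\nu(q,\bar p)=1$, and equality throughout the proof of the second inequality in \eqref{eq:ineq}. Then $F_q/a-F_p/b$ equals $(\bar F_p-F_p)/(2b)$ modulo $\delta$, and so it lies in $\mathsf L\otimes\mathbb R$. Therefore
\[
F_q\cdot\pi^*D_j/a=F_p\cdot\pi^*D_j/b\qquad(j=1,2,3).
\]
By Step 3, the class of degree $3$ meets each $\pi^*D_j$ exactly once. The other class then has intersection number $2/3$, which is absurd.

\emph{Step 5: the minimum in (i) is attained.} For $m=3$, take the pencil of lines through the triple point. For $m=4$, take the pencil spanned by the conic and the union of the lines that join the tacnode to two of its six points. For $m=6$, take the pencil spanned by the cubic and the union of the lines that join the cusp to three of its nine points. Let $q$ be a parameter of the pencil.

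Its general member is rational and has $a=m$. The minimal log resolution of $D$, which takes one, two or three blow-ups, resolves the pencil. There the general member meets $\pi^*D$ only in one point of the last exceptional curve, transversally. So $\omega/dq$ has a single double pole and no zeros on the generic fiber. It follows that $\omega=dp\wedge dq$ for an affine coordinate $p$ on that fiber.

The map $\varphi$ lifts to the minimal log resolutions and preserves the last exceptional curve. Hence $\bar F_q-F_q$ is orthogonal to every component of $\pi^*D$, so it lies in $\mathsf L$. The first inequality in \eqref{eq:ineq} is then an equality.
\end{proof}

\subsection{The Spectral Type $111,111,111$}
We finish with the $A_2^{(1)*}$ example of \cite{DST13}. Let $m=n=3$, and take
\[
N_1=\diag(1,0,0),\qquad N_2=\diag(0,0,-1),\qquad N_3=0 .
\]
A unique element of $PGL_3$ brings a generic triple of flags to the form
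\[
G_1=I,\qquad G_2=\begin{bmatrix}0&0&1\\0&1&0\\1&0&0\end{bmatrix},\qquad G_3(q)=\begin{bmatrix}1&0&0\\1&1&0\\1&1+q&1\end{bmatrix}.
\]
Indeed, the first two flags fix the coordinate axes, and the line of the third fixes their scales. So Theorem~\ref{thm:reduction}(ii) applies with $\bar G=G$. For fixed $q$ the adapted systems form an affine line with coordinate $p$. Thus $(q,p)$ are birational Darboux coordinates.

Here $\tau=1/(z_2-z_1)$ and $R=\diag\big(\frac{z-z_1}{z-z_2},1,1\big)$. Up to upper triangular right factors with constant diagonals, the matrices $R(z_3)^{-1}V_i(0)$ are
\[
K_1=\begin{bmatrix}1&0&0\\x_1&1&0\\x_2&0&1\end{bmatrix},\qquad K_2=G_2\begin{bmatrix}1&0&0\\0&1&0\\y_2&y_1&1\end{bmatrix},\qquad K_3=G_3(q).
\]
The $x_j$ and $y_j$ are four independent functions of $X$, and the remaining auxiliary variables drop out of $W$.

For any invertible $K_i$, let $\mathbf b_i$ be the first column of $K_i$ and $\mathbf c_i$ the last row of $K_i^{-1}$. Put $\Delta_{ij}=\mathbf c_i\mathbf b_j$ and $\Delta=\det(\mathbf b_1,\mathbf b_3,\mathbf b_2)$. For the matrices above,
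\begin{gather*}
\Delta_{12}=1-x_2y_2,\qquad \Delta_{23}=1-y_1-y_2,\qquad \Delta_{31}=q-(1+q)x_1+x_2,\\
\Delta_{21}=1-x_1y_1-x_2y_2,\qquad \Delta_{32}=1+qy_2,\qquad \Delta_{13}=1-x_2,\qquad \Delta=1-x_1+y_2(x_1-x_2).
\end{gather*}
Write $[jkl]=\bar\theta_1^j+\bar\theta_2^k+\bar\theta_3^l$. Up to a constant, the reduced Hamiltonian is
\begin{equation}\label{eq:example}
\begin{split}
W(q,\bar p;x,y)={}&\bar p\,\frac{\Delta_{12}\Delta_{23}\Delta_{31}}{\Delta_{21}\Delta_{32}\Delta_{13}}+[213]\log\Delta_{12}+[122]\log\Delta_{21}-[132]\log\Delta_{23}\\
&-[313]\log\Delta_{13}+(\bar\theta_3^2-\bar\theta_3^3)\log\Delta_{32}-[222]\log\Delta .
\end{split}
\end{equation}
To verify this, note that the ratio in the first term is an invariant of the three flags and equals $q$ on $G(q)$. So it is $\bar q$. Let $\Phi(K)$ be the sum of the six logarithmic terms and $\sum\bar\theta_i^2\log\det K_i$. It is invariant under $K_i\mapsto gK_i$ and constant on the family $G(q)$. Counting weights and using $\sum\tr\bar\Theta_i=0$ gives $\Phi(Kh)=\Phi(K)+\sum\bar\chi_i(h_i)$. Hence $\Phi$ is the middle term of \eqref{eq:W}, up to a constant, and the $\det K_i$ are constant in our case.

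These coordinates are optimal in the sense of Theorem~\ref{thm:branches}(i). The matrix $M=A_1+A_2$ is affine in $p$. At a stationary point, $\mathbf b_1$ is a right eigenvector of $R(z_3)^{-1}\bar A_1R(z_3)$ and $\mathbf c_2$ is a left eigenvector of $R(z_3)^{-1}\bar A_2R(z_3)$. By \eqref{eq:lax} these two matrices are
\[
\begin{bmatrix}\bar\theta_1^1&0&0\\M_{21}&\theta_1^2&M_{23}\\M_{31}&0&\theta_1^3\end{bmatrix},\qquad
\begin{bmatrix}\bar\theta_2^3&M_{12}&M_{13}\\0&\theta_2^2&0\\0&M_{32}&\theta_2^1\end{bmatrix}.
\]
It follows that
\[
x_2=\frac{M_{31}}{\bar\theta_1^1-\theta_1^3},\qquad x_1=\frac{M_{21}+M_{23}x_2}{\bar\theta_1^1-\theta_1^2},\qquad
y_2=\frac{M_{13}}{\theta_2^1-\bar\theta_2^3},\qquad y_1=\frac{M_{12}-M_{32}y_2}{\theta_2^2-\bar\theta_2^3}.
\]
So the numerator and the denominator of $\bar q$ have degree at most $6$ in $p$. Theorem~\ref{thm:branches}(i) gives $\nu(q,\bar q)\ge6$, and therefore $\nu(q,\bar q)=6$.

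\section{Conclusions}\label{sec:conclusions}

Every Schlesinger transformation is generated by the function \eqref{eq:H}, and the elementary transformations of any rank are generated by the closed form \eqref{eq:Hplus}. For non-resonant diagonalizable residues of any spectral type, the Hamiltonian reduces to \eqref{eq:W}, which answers the question raised in \cite{DST13}. For the three purely discrete additive Painlev\'e types, no choice of separated birational coordinates gives a single-valued generating gradient. The difficulty met in \cite{MNS20} is thus a property of the equations themselves.

Two questions are not settled here. We have not shown that the bound in Theorem~\ref{thm:branches}(ii) is sharp. We have also not determined which non-elementary shifts admit a closed form like \eqref{eq:Hplus} on the decomposition space.

\begin{thebibliography}{JMMS80}
\small
\bibitem[Bab08]{Bab08} M.~V.~Babich, \emph{Rational symplectic coordinates on the space of Fuchs equations, $m\times m$-case}, Lett. Math. Phys. \textbf{86} (2008).
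\bibitem[BC15]{BC15} M.~Bertola and M.~Cafasso, \emph{Darboux transformations and random point processes}, Int. Math. Res. Not. (2015), arXiv:1401.4752.
\bibitem[BK21]{BK21} M.~Bertola and D.~Korotkin, \emph{Tau-functions and monodromy symplectomorphisms}, Comm. Math. Phys. \textbf{388} (2021), arXiv:1910.03370.
\bibitem[Boa09]{Boa09} P.~Boalch, \emph{Quivers and difference Painlev\'e equations}, in: Groups and Symmetries, Amer. Math. Soc., 2009, arXiv:0706.2634.
\bibitem[DF01]{DF01} J.~Diller and C.~Favre, \emph{Dynamics of bimeromorphic maps of surfaces}, Amer. J. Math. \textbf{123} (2001).
\bibitem[DST13]{DST13} A.~Dzhamay, H.~Sakai, and T.~Takenawa, \emph{Discrete Schlesinger transformations, their Hamiltonian formulation, and difference Painlev\'e equations}, arXiv:1302.2972.
\bibitem[DT14]{DT14} A.~Dzhamay and T.~Takenawa, \emph{Geometric analysis of reductions from Schlesinger transformations to difference Painlev\'e equations}, arXiv:1408.3778.
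\bibitem[HKR01]{HKR01} A.~N.~W.~Hone, V.~B.~Kuznetsov, and O.~Ragnisco, \emph{B\"acklund transformations for the $sl(2)$ Gaudin magnet}, J. Phys. A \textbf{34} (2001), arXiv:nlin/0007041.
\bibitem[JM81]{JM81} M.~Jimbo and T.~Miwa, \emph{Monodromy preserving deformation of linear ordinary differential equations with rational coefficients. II}, Physica D \textbf{2} (1981).
\bibitem[JMMS80]{JMMS80} M.~Jimbo, T.~Miwa, Y.~M\^ori, and M.~Sato, \emph{Density matrix of an impenetrable Bose gas and the fifth Painlev\'e transcendent}, Physica D \textbf{1} (1980).
\bibitem[Kol97]{Kol97} J.~Koll\'ar, \emph{Singularities of pairs}, in: Algebraic Geometry, Santa Cruz 1995, Proc. Sympos. Pure Math. \textbf{62}, 1997.
\bibitem[LOZ03]{LOZ03} A.~Levin, M.~Olshanetsky, and A.~Zotov, \emph{Hitchin systems -- symplectic Hecke correspondence and two-dimensional version}, Comm. Math. Phys. \textbf{236} (2003).
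\bibitem[MNS20]{MNS20} T.~Mase, A.~Nakamura, and H.~Sakai, \emph{Discrete Hamiltonians of discrete Painlev\'e equations}, arXiv:2001.02535.
\bibitem[Sak01]{Sak01} H.~Sakai, \emph{Rational surfaces associated with affine root systems and geometry of the Painlev\'e equations}, Comm. Math. Phys. \textbf{220} (2001).
\bibitem[Wid74]{Wid74} H.~Widom, \emph{Asymptotic behavior of block Toeplitz matrices and determinants}, Adv. Math. \textbf{13} (1974).
\end{thebibliography}

\end{document}
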